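\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\h}{{\mathfrak h}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\db}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}
\newtheorem{example}{\bf Example}

\begin{document}

\title[Volume forms and non-left-invariant complex structures]
{Volume forms and non-left-invariant complex structures on a compact solvmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasegawa stated that a three-dimensional complex solvmanifold of type (3b)
carries a continuous family of non-left-invariant complex structures. His
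argument depends on an assertion about universal coverings to which Kanda has
recently given a counterexample. We give a short, independent proof of the
theorem, based on the maximum principle and Stokes' theorem. The complex
structures are explicit small deformations of the original one, and none of
them is biholomorphic to a quotient of any Lie group with a left-invariant
complex structure.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a simply connected real Lie group and $\Sigma$ a lattice of $H$, by
which we mean a discrete cocompact subgroup. A tensor field on
$\Sigma\backslash H$ is called {\em left-invariant} if its lift to $H$ is
preserved by all left translations. When $H$ is solvable, $\Sigma\backslash H$
is a {\em solvmanifold}; when $H$ is moreover a complex Lie group, the quotient
with its natural complex structure is a {\em complex solvmanifold}. Since a
diffeomorphism can destroy the left-invariance of a tensor, we call a complex
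structure {\em non-left-invariant} only if it is not biholomorphic to a
left-invariant one.

Such structures do not exist on solvmanifolds of real dimension four
\cite[Theorem 1]{H}, and they do not occur among small deformations of
left-invariant complex structures on nilmanifolds (\cite{Ro}, \cite{HST}). On
compact semisimple Lie groups they were constructed by Ishida and Kasuya
\cite{IK}. Nakamura \cite{N} divided the three-dimensional complex
solvmanifolds into four types, one of which, type (3b), is recalled in
Section~3. The main theorem of \cite{H} concerns this type.

\begin{theorem}[{stated in \cite[Theorem 4]{H}}]
A three-dimensional complex solvmanifold of type {\rm (3b)} carries a
continuous family of complex structures which are non-left-invariant.
\end{theorem}

The argument of \cite{H} has two parts. An analysis of complex subalgebras is
used to conclude that the underlying group is biholomorphic to $\C^3$ for each
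of its left-invariant complex structures \cite[Theorem 3]{H}. This is then
contrasted with deformations, due to Kodaira and described in \cite{N}, whose
universal coverings are not Stein. However, Kanda \cite{K} has found a
left-invariant complex structure on this very group which is not Stein. The
first part is therefore false, and we know of no other proof of Theorem~1 in
the literature.

In Section 5 we prove Theorem 1 for every lattice of type (3b), and we exclude
left-invariance with respect to any group, not just the given one (see
Theorem~2 and Remark~1). No classification of left-invariant structures, Stein
theory or Kuranishi theory is needed. In Section 4 we write down complex
structures $J_t$, each with a holomorphic volume form $\Omega_t$, and a
function $\chi$ with values in the unit circle. A $2\times2$ determinant shows
that $\int\chi\,\Omega_t\wedge\overline{\Omega}_t\neq0$ for $t\ne0$, whereas
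left-invariance would force this integral to vanish.

We claim no novelty for the family $J_t$, whose direction is a sum of two of
the infinitesimal deformations found by Nakamura \cite{N}, nor for the standard
lemmas of Section~2. Our contribution is the obstruction. The closest work to
it that we know is that of Andrada and Tolcachier \cite{AT}, who study
holomorphic volume forms for left-invariant complex structures. They show that
such a form $\Omega$ need not be left-invariant, which is why we work with
$\Omega\wedge\overline{\Omega}$.

\section{Preliminaries}

Let $N=\Sigma\backslash H$ be as above; it is compact and connected.

\begin{lemma}
Let $N$ have a left-invariant complex structure, and let $u$ be a smooth real
function on $N$. If $\I\partial\db u$ is left-invariant, then $u$ is constant.
\end{lemma}

\begin{proof}
The form $\I\partial\db u$ is negative semi-definite at a maximum of $u$ and
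positive semi-definite at a minimum. Being left-invariant, it has both
properties everywhere, so it vanishes. Thus $u$ is pluriharmonic, and it is
constant by the maximum principle.
\end{proof}

\begin{lemma}
Let $\mu$ be a left-invariant volume form and $V$ a left-invariant real vector
field on $N$. If a smooth function $f:N\to\C$ satisfies $Vf=k\I f$ for a real
number $k\ne0$, then $\int_Nf\mu=0$.
\end{lemma}

\begin{proof}
The form $d(\iota_V\mu)$ is left-invariant, so it equals $r\mu$ for a real
constant $r$. By Stokes' theorem,
$0=\int_Nd(f\,\iota_V\mu)=(r+k\I)\int_Nf\mu$.
\end{proof}

\section{Three-dimensional complex solvmanifolds of type (3b)}

Let $G$ be $\C^3$ with the multiplication
\begin{equation}\label{mult}
(a,b,c)\cdot(x,y,z)=(a+x,\ b+e^{a}y,\ c+e^{-a}z).
\end{equation}
For a lattice $\Gamma$ of $G$, the group $\Delta=\Gamma\cap\{x=0\}$ is a
lattice of $\C^2$, and the image $\Lambda$ of $\Gamma$ under the first
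coordinate is a lattice of $\C$. (This is Mostow's theorem that a lattice of a
simply connected solvable Lie group induces lattices in the nilradical and in
the quotient by it; see \cite[Chapter III]{Ra}.) The complex solvmanifold
$M=\Gamma\backslash G$ is {\em of type} (3b) if
\[
e^a\in\R\quad\text{for all } a\in\Lambda ,
\]
that is, if $\Im\Lambda\subset\pi\Z$. We assume this from now on. We do not
require $\Gamma$ to be a semi-direct product of $\Delta$ and $\Lambda$.

\begin{example}[cf.\ \cite{N}]
Let $\epsilon>1$ be a root of $\epsilon^2=3\epsilon-1$. The lattice
\[
\Delta=\{(p+q\epsilon,\ p+q\epsilon^{-1})\mid p,q\in\Z[\sqrt{-1}]\}
\]
is preserved by ${\rm diag}(\epsilon,\epsilon^{-1})$. With
$\Lambda=\Z\log\epsilon+2\pi\I\Z$, the set $\Lambda\times\Delta$ is a lattice
of $G$ of type (3b).
\end{example}

The form $dx$ and the Euclidean volume form $\mu_0$ of $\C^3$ are
left-invariant, so they descend to $M$. Since $\Im\Lambda\subset\pi\Z$, so does
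the function
\[
\chi=e^{2(x-\overline{x})}=e^{4\I\Im x}.
\]
The vector field $\partial/\partial(\Im x)$ is left-invariant and multiplies
$\chi^k$ by $4k\sqrt{-1}$. Hence Lemma 2 gives
\begin{equation}\label{zero}
\int_M\chi\,\mu_0=\int_M\chi^2\mu_0=0 .
\end{equation}

\begin{lemma}
Every closed real $1$-form $\theta$ on $M$ can be written as
$\theta=\Re(\kappa\,dx)+du$, with $\kappa\in\C$ and $u$ a smooth real function
on $M$.
\end{lemma}

\begin{proof}
The periods of $\theta$ define a homomorphism $p:\Gamma\to\R$. Choose
$\gamma=(a,b,c)\in\Gamma$ with $\Re a\ne0$. For $\delta=(0,y,z)\in\Delta$ we
have
\[
\gamma\delta\gamma^{-1}\delta^{-1}=(0,\ (e^a-1)y,\ (e^{-a}-1)z).
\]
As $e^a\ne1$, these commutators form a subgroup of finite index in $\Delta$.
Thus $p$ vanishes on $\Delta$ and factors through the lattice $\Lambda$, on
which it is the restriction of a real linear function $x\mapsto\Re(\kappa x)$.
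Then $\theta-\Re(\kappa\,dx)$ has no periods, so it is exact.
\end{proof}

\section{Small deformations of complex solvmanifolds of type (3b)}

For $t\in\C$ with $|t|<1$, put
\[
\eta=y+t\,e^{2x}\,\overline{z},\qquad \zeta=z+t\,e^{-2x}\,\overline{y}.
\]
For fixed $x$, the map $(y,\overline{z})\mapsto(\eta,\overline{\zeta})$ is
complex linear, with determinant
\[
\det\begin{pmatrix}1&t\,e^{2x}\\
\overline{t}\,e^{-2\overline{x}}&1\end{pmatrix}=1-|t|^2\chi\neq0 .
\]
Therefore $(x,\eta,\zeta):G\to\C^3$ is a diffeomorphism, with real Jacobian
\[
\rho_t=\bigl|1-|t|^2\chi\bigr|^2 .
\]
Let $J_t$ be the complex structure on $G$ for which $x,\eta,\zeta$ are
holomorphic coordinates. Because $e^a$ is real, it follows from \eqref{mult}
that $(a,b,c)\in\Gamma$ acts in these coordinates by
\[
(x,\eta,\zeta)\longmapsto
\bigl(a+x,\ \ e^a\eta+b+t\,\overline{c}\,e^{2(a+x)},\ \
e^{-a}\zeta+c+t\,\overline{b}\,e^{-2(a+x)}\bigr).
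\]
This expression is holomorphic in $(t,x,\eta,\zeta)$. Hence $J_t$ descends to
$M$, and the manifolds $M_t=(M,J_t)$ form a complex analytic family over the
unit disc, in which $M_0$ is the original complex solvmanifold.

The same formula shows that $dx$ and $\Omega_t=dx\wedge d\eta\wedge d\zeta$ are
holomorphic forms on $M_t$. Let $\mu_t$ be the Euclidean volume form of the
coordinates $(x,\eta,\zeta)$. It is a constant multiple of
$\Omega_t\wedge\overline{\Omega}_t$, and
\[
\mu_t=\rho_t\,\mu_0=\bigl(1+|t|^4-|t|^2\chi-|t|^2\overline{\chi}\bigr)\mu_0 .
\]
From \eqref{zero} and $\chi\overline{\chi}=1$ we obtain
\begin{equation}\label{nonzero}
\int_M\chi\,\mu_t=-|t|^2\int_M\mu_0 .
\end{equation}

\section{Non-left-invariant complex structures on complex solvmanifolds}

Suppose that $M_t$ is biholomorphic to a solvmanifold $\Sigma\backslash H$ with
a left-invariant complex structure. We identify the two manifolds and show that
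$t=0$. In the three steps below, left-invariance refers to $H$, and
$\partial,\db$ refer to $J_t$.
\smallskip

\noindent[Step 1] {\em The volume form $\mu_t$ is left-invariant.}

Take a positive left-invariant volume form $\nu$ and write $\nu=e^u\mu_t$. In
any holomorphic chart, $\nu$ is $e^v$ times the Euclidean volume form. A change
of chart adds a pluriharmonic function to $v$, so $\I\partial\db v$ is a global
form determined by $\nu$ and $J_t$ alone. It is therefore left-invariant. In
the charts $(x,\eta,\zeta)$ we have $v=u$, so $u$ is constant by Lemma~1.
\smallskip

\noindent[Step 2] {\em The form $dx$ is left-invariant.}

The Lie algebra $\h$ of $H$ is solvable, so some non-zero $\theta\in\h^*$
vanishes on $[\h,\h]$. It defines a closed left-invariant real $1$-form, and
Lemma 3 gives $\theta=\Re(\kappa\,dx)+du$. The $(1,0)$-part
\[
\theta^{1,0}=\tfrac12\kappa\,dx+\partial u
\]
is left-invariant, and hence so is $d\theta^{1,0}=-\partial\db u$. By Lemma 1,
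$u$ is constant. Thus $\kappa\neq0$, and $dx=2\kappa^{-1}\theta^{1,0}$ is
left-invariant.
\smallskip

\noindent[Step 3] {\em We have $t=0$.}

Since $dx$ is a non-zero left-invariant $(1,0)$-form, there is a left-invariant
real vector field $V$ with $dx(V)=\sqrt{-1}$. Then $V\chi=4\I\chi$. By Step 1
and Lemma 2 we get $\int_M\chi\,\mu_t=0$, and \eqref{nonzero} gives $t=0$.
\smallskip

This proves Theorem 1 in the following form.

\begin{theorem}
Let $M=\Gamma\backslash G$ be any three-dimensional complex solvmanifold of
type {\rm (3b)}. The manifolds $M_t=(M,J_t)$, $|t|<1$, form a complex analytic
family of deformations of $M$. For $t\ne0$, the manifold $M_t$ is not
biholomorphic to any solvmanifold with a left-invariant complex structure. In
particular, $J_t$ is not biholomorphic to any left-invariant complex structure
on $\Gamma\backslash G$.
\end{theorem}

The same holds for all finite coverings of $M_t$, since a subgroup of finite
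index in $\Gamma$ is again of type (3b).

Although Theorem 1 does not require it, the function $\rho_t$ also
distinguishes the members of the family.

\begin{proposition}
The manifolds $M_t$, $0\le t<1$, are pairwise non-biholomorphic. For $t\neq0$,
the automorphism group of $M_t$ does not act transitively.
\end{proposition}

\begin{proof}
Let $f:M_s\to M_t$ be a biholomorphic map. By Lemma 3,
$\Re f^*dx=\Re(\kappa\,dx)+du$. Taking $(1,0)$-parts and applying $d$, we find
that $u$ is pluriharmonic, hence constant. Thus $f^*dx=\kappa\,dx$, and
similarly for $f^{-1}$. So $f$ covers an affine automorphism $g$ of
$E=\C/\Lambda$ under the projection $M\to E$ given by $x$. Moreover,
$f^*\Omega_t/\Omega_s$ is holomorphic, hence constant, so $f_*\mu_s$ is a
constant multiple of $\mu_t$.

The direct image $m$ of $\mu_0$ on $E$ is a Haar measure, because the maps
$(x,y,z)\mapsto(x+a,y,z)$, $a\in\C$, descend to $M$ and preserve $\mu_0$. The
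direct image of $\mu_t$ is $\rho_t\,m$, and $g$ preserves $m$. It follows that
$\rho_t\circ f=C\rho_s$ for a constant $C>0$. Since
\[
\frac{\max\rho_t}{\min\rho_t}=\Bigl(\frac{1+|t|^2}{1-|t|^2}\Bigr)^2,
\]
we get $|s|=|t|$ and $C=1$. In particular, every automorphism of $M_t$
preserves $\rho_t$, which is non-constant for $t\neq0$.
\end{proof}

\begin{remark}
Theorem 2 holds for quotients $\Sigma\backslash H$ of arbitrary simply
connected Lie groups, because $H$ is automatically solvable. Indeed, if
$\Sigma\backslash H$ is diffeomorphic to $M$, then $H$ is contractible and
$\Sigma\cong\Gamma$ is solvable. A connected Lie group with a solvable lattice
is amenable, and so has a compact Levi factor \cite[Section 4.1]{Z}. The Levi
factor of $H$ is also contractible, hence trivial.
\end{remark}

\begin{remark}
A non-Stein universal covering does not detect non-left-invariance, even among
small deformations of $M$. For $t\ne0$, put $w=e^x+t\,\overline{y}$. The map
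$(w,y,z)$ exhibits $\C^3$ as the universal covering of the domain
$\{w\neq t\,\overline{y}\}\subset\C^3$. This domain is linearly equivalent to
the one in \cite{K}, so the pulled-back complex structure is not Stein. Now
give $\C^3$ the multiplication
\[
(a,b,c)*(x,y,z)=(a+x,\ b+e^{\overline{a}}y,\ c+e^{-\overline{a}}z).
\]
The resulting real Lie group is isomorphic to $G$ by $x\mapsto\overline{x}$,
and it contains $\Gamma$ as a lattice with the same left action as before. Its
left translations send $w$ to $e^aw+t\,\overline{b}$, so they are holomorphic
in $(w,y,z)$. We thus obtain small deformations of $M$ which are left-invariant
and have non-Stein universal coverings. By contrast, the non-left-invariant
manifolds $M_t$ of Theorem~2 are all covered by $\C^3$.
\end{remark}

\begin{thebibliography}{HST}

\bibitem[AT]{AT} A. Andrada and A. Tolcachier, {\em On the canonical bundle of
complex solvmanifolds and applications to hypercomplex geometry}, Transform.
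Groups {\bf 31} (2026); arXiv:2307.16673.

\bibitem[H]{H} K. Hasegawa, {\em Small deformations and non-left-invariant
complex structures on a compact solvmanifold}, arXiv:math/0703756. Theorem
numbers refer to this preprint.

\bibitem[HST]{HST} K. Hasegawa, L. Sillari and A. Tomassini, {\em Invariant
forms compute the Dolbeault cohomology of complex nilmanifolds},
arXiv:2607.26786.

\bibitem[IK]{IK} H. Ishida and H. Kasuya, {\em Non-invariant deformations of
left-invariant complex structures on compact Lie groups}, arXiv:2004.02523.

\bibitem[K]{K} S. Kanda, {\em A solvmanifold with a left-invariant complex
structure whose universal cover is not Stein}, arXiv:2607.07059.

\bibitem[N]{N} I. Nakamura, {\em Complex parallelisable manifolds and their
small deformations}, J. Differential Geom. {\bf 10} (1975), 85--112.

\bibitem[Ra]{Ra} M. S. Raghunathan, {\em Discrete Subgroups of Lie Groups},
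Springer, 1972.

\bibitem[Ro]{Ro} S. Rollenske, {\em Lie-algebra Dolbeault cohomology and small
deformations of nilmanifolds}, arXiv:0709.0467.

\bibitem[Z]{Z} R. J. Zimmer, {\em Ergodic Theory and Semisimple Groups},
Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
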